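\documentclass[prl,reprint,nofootinbib,amsmath,amssymb,aps,showkeys,floatfix]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\tw}{\tilde w}
\newcommand{\MSD}{\mathrm{MSD}}

\begin{document}

\title{Localization, logarithmic wandering and superdiffusion of vortices in two-component quantum fluids of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vortex in a two-component quantum fluid of light has been reported to superdiffuse under Bogoliubov noise, in simulations that departed from the point-particle theory used to interpret them. We derive its long-time law from the coupled Gross-Pitaevskii equations. To first order in the noise, we prove that the vortex follows a fluid element of its own polarization, up to an error whose mean square is bounded for all times. If the noise energy per mode behaves as $k^{-\gamma}$ at small wavenumber, the mean square displacement is bounded for $\gamma<0$, logarithmic for $\gamma=0$, and proportional to $t^\gamma$ for $0<\gamma<2$, with explicit prefactors. The noise used in the simulations has $\gamma<0$, so at this order the reported superdiffusion is a transient. Lasting superdiffusion requires $\gamma>1$. These laws also hold for the nonlinear equations, over times that diverge as the noise becomes weak.
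\end{abstract}
\keywords{Quantum Fluids of Light, Quantum Vortex, Brownian Motion, Anomalous Diffusion.}
\maketitle

{\it Introduction.---} Since Einstein's account of Brownian motion \cite{Einstein}, the mean square displacement (MSD) of an impurity has served as a probe of the medium around it. In the quantum regime the medium is usually represented by a bath of oscillators \cite{CL}, whose low-frequency spectrum decides whether the diffusion is normal or anomalous. The phonons of a Bose-Einstein condensate form a superohmic bath, in which the MSD of a point-like impurity is predicted to grow as $t^2$ \cite{Lampo,Khan}.

Light in a defocusing Kerr medium obeys the same mean-field equation as a condensate \cite{CC} and carries Bogoliubov excitations \cite{Fontaine}. Rold\~ao {\it et al.} \cite{Roldao} proposed to study quantum Brownian motion in this setting, with a vortex in one polarization and noise in the other. From simulations reaching at most 40 nonlinear times, they concluded that the vortex superdiffuses. They also recorded three disagreements with the point-particle theory: the amplitude was off by a factor of 200, the $t^2$ law did not appear at late times, and the dependence on the noise cutoff was reversed.

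Related work concerns a single component. In superfluid hydrodynamics a vortex is carried by long sound waves \cite{Sonin}, and it has a mass that is logarithmic in size or frequency \cite{Popov,AF}. Normal diffusion has been derived for a damped field in contact with a thermal reservoir \cite{SBH,Mehdi}, and from the scattering of thermal phonons, which is of higher order in the fluctuations \cite{TS,CS}. On the rigorous side, the vortex is orbitally stable, with a velocity bounded by the size of a small finite-energy perturbation \cite{GPS}. That bound still allows ballistic motion.

In this Letter, we determine the long-time MSD of the two-component vortex for noise with a general infrared spectrum. We start from the field equations, assume no Langevin equation, and keep the full structure of the core. The main step is a bound on the error of the advection picture that is uniform in time. Such a bound is needed because a small error in the velocity could otherwise build up and dominate the displacement. The proofs are in the Appendices.

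{\it Vortex and sound in a two-component fluid of light.---} We measure lengths in healing lengths $\xi$, and the propagation time $t$ in units of $\tau=\hbar/\mu$. Up to a global phase, the model of Ref.~\cite{Roldao} is
\begin{equation}
i\partial_t\Psi_j=-\tfrac12\nabla^2\Psi_j+\sum_{l=1,2}G_{jl}\,(|\Psi_l|^2-1)\Psi_j ,
\label{GP}
\end{equation}
with $G_{11}=G_{22}=1$ and $G_{12}=G_{21}=\sigma$. We work in the whole plane and allow any $0<\sigma<1$. The optical value is $\sigma=2/3$.

The vortex is the stationary solution $U_j=f_j(r)e^{id_j\theta}$, with $d_1=0$, $d_2=1$ and densities $n_j=f_j^2$. We use the following results of Alama and Gao \cite{AG}. The profile exists, is unique, and gives a smooth $U$. It satisfies $f_1>0$, $f_2>0$ for $r>0$, $f_2\sim r$ at the origin, and $f_2'\ge0\ge f_1'$. At infinity, $f_j-1=O(r^{-2})$, $f_j'=O(r^{-3})$ and
\begin{equation}
V_j\equiv\sum_lG_{jl}(n_l-1)=-\frac{d_j^2}{2r^2}+O(r^{-4}).
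\label{V}
\end{equation}
By the profile equation, the higher derivatives of $f_j$ are also $O(r^{-3})$.

To first order, a perturbation $\Psi=U+w$ obeys $i\partial_tw=\cL w$, where
\begin{equation}
(\cL w)_j=(-\tfrac12\nabla^2+V_j)w_j+2U_j\sum_lG_{jl}\,\mathrm{Re}(\bar U_lw_l).
\label{BdG}
\end{equation}
The zero of $\Psi_2$ then lies at $\bm X(t)$, with
\begin{equation}
X_x+iX_y=-w_2(0,t)/f_2'(0).
\end{equation}

Without the vortex, a wave $\zeta_j=\eta_j/2+i\phi_j$ of relative density $\eta_j$ and phase $\phi_j$ evolves freely:
\begin{equation}
\partial_t\eta=-\nabla^2\phi,\qquad \partial_t\phi=-(G-\tfrac14\nabla^2)\eta .
\label{free}
\end{equation}
The combinations $\zeta_\pm=(\zeta_1\pm\zeta_2)/\sqrt2$ have frequencies $\omega_\pm=k(c_\pm^2+k^2/4)^{1/2}$, with $c_\pm^2=1\pm\sigma$. For wavenumbers below a cutoff $\Lambda$, the conserved energy is comparable to $\|\zeta\|_E^2=\sum_j\int(|\nabla\phi_j|^2+\eta_j^2)$.

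We imprint such a wave on the vortex by setting $w_j(0)=U_j\zeta_j(0)$. We then compare $\bm X$ with
\begin{equation}
\bm D(t)=\int_0^t\nabla\phi_2(0,s)\,ds ,
\end{equation}
the displacement that the {\it free} wave gives to a fluid element of the second polarization.

{\it Result 1.} Fix $\Lambda$ and any $a<1$. If the Fourier transform of $\zeta(0)$ is supported in $K/2\le k\le K$, with $K\le\Lambda$, then
\begin{equation}
\sup_{t\ge0}|\bm X(t)-\bm D(t)|\le C K^a\|\zeta\|_E ,
\label{R1}
\end{equation}
where $C$ depends only on $\sigma$, $\Lambda$ and $a$.

For such waves $\bm D$ can be as large as a constant times $\|\zeta\|_E$, so the error is smaller by almost a full power of the wavenumber.

{\it Diffusion and the infrared spectrum of the noise.---} Now let the initial $\eta_j$ and $\nabla\phi_j$ be centered, homogeneous, jointly Gaussian fields, with any cross-correlations. We normalize spectral densities by $\langle\eta^2\rangle=\int S_\eta\,d^2k/(2\pi)^2$. We assume that they vanish for $k>\Lambda$ and that
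\begin{equation}
\cS(\bm k)\equiv\sum_j(S_{\eta_j}+k^2S_{\phi_j})\le \cS_0k^{-\gamma},\qquad\gamma<2 .
\label{noise}
\end{equation}
The quantity $\cS$ measures the energy per mode. Among power laws, $\gamma<2$ is exactly the condition for a finite energy density. Since $\bm X$ is linear in the fields, quantum noise gives the same $\MSD(t)=\langle|\bm X(t)-\bm X(0)|^2\rangle$ as classical noise with the same symmetrized covariance.

The first of Eqs.~\eqref{free} expresses $\bm D$ through the density increment $\Delta\eta_2=\eta_2(t)-\eta_2(0)$:
\begin{equation}
\cM(t)\equiv\langle|\bm D(t)|^2\rangle=\int\frac{d^2k}{(2\pi)^2}\,\frac{S_{\Delta\eta_2}(\bm k,t)}{k^2}.
\label{M}
\end{equation}
Here $\Delta\eta_2=(\Delta\eta_+-\Delta\eta_-)/\sqrt2$ and, in Fourier space,
\begin{equation}
\Delta\eta_\pm=(\cos\omega_\pm t-1)\,\eta_\pm(0)+\frac{k^2\sin\omega_\pm t}{\omega_\pm}\,\phi_\pm(0).
\label{deta}
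\end{equation}

{\it Result 2.} Under condition \eqref{noise},
\begin{gather}
\sup_{t\ge0}\,\langle|\bm X(t)-\bm D(t)|^2\rangle\le C\cS_0,\label{R2a}\\
\MSD(t)=\cM(t)+O(1+t^{\gamma-1+\delta})\label{R2b}
\end{gather}
for every $\delta>0$. Moreover, if a random field $z$ with $\langle\|z\|_{H^3}^2+\|z\|_{L^{4/3}}^2\rangle<\infty$ is added to $w(0)$, the change in $\bm X(t)$ has a mean square bounded for all $t$.

The last statement shows that the growth laws do not depend on how the core is prepared. It covers noise of finite variance that is added directly to $\Psi_1$, for which $z_1=(1-f_1)\zeta_1$.

Equation \eqref{deta} gives $S_{\Delta\eta_2}\le C\cS\min(1,k^2t^2)$. Together with Result 2, this implies, for large $t$,
\begin{equation}
\MSD(t)\le C\times
\begin{cases}
1,&\gamma<0,\\
\ln t,&\gamma=0,\\
t^\gamma,&0<\gamma<2 .
\end{cases}
\label{tri}
\end{equation}
No noise in this class gives a $t^2$ law. A free particle in a superohmic bath keeps part of its initial velocity forever. The vortex has no such velocity to keep, because its two coordinates are conjugate to each other.

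The rates in Eq.~\eqref{tri} are attained whenever $k^\gamma$ times the spectral matrix of $(\eta_j,k\phi_j)$ has a nonzero limit as $k\to0$. For $\gamma>0$, put $k=x/t$ in Eq.~\eqref{M} and use dominated convergence. For $\gamma=0$, the oscillating terms contribute $o(\ln t)$ after an integration by parts, and the mean term multiplies $\int_{1/t}dk/k$. The coefficient is positive in both cases, because the four functions $1-\cos c_\pm x$ and $\sin c_\pm x$ are linearly independent.

We evaluate it for two families of isotropic noise. In the first, the two branches are uncorrelated, and each is stationary with energy $\mathcal E_\pm(k)$ per mode. Then $k^2S_{\phi_\pm}=\omega_\pm^2S_{\eta_\pm}/k^2=\mathcal E_\pm$, and
\begin{equation}
\cM=\frac1{2\pi}\sum_\pm\int_0^\Lambda k\,dk\;\mathcal E_\pm\frac{1-\cos\omega_\pm t}{\omega_\pm^2}.
\label{Meq}
\end{equation}
In the second, as in Ref.~\cite{Roldao}, only the first polarization is perturbed. For uncorrelated $\eta_1$ and $\phi_1$,
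\begin{multline}
\cM=\frac1{8\pi}\int_0^\Lambda\frac{dk}{k}\Big[S_{\eta_1}(\cos\omega_+t-\cos\omega_-t)^2\\
+k^4S_{\phi_1}\Big(\frac{\sin\omega_+t}{\omega_+}-\frac{\sin\omega_-t}{\omega_-}\Big)^2\Big].
\label{M1}
\end{multline}

For $0<\gamma<2$ we use $\int_0^\infty x^{-1-\gamma}(1-\cos cx)\,dx=\kappa_\gamma c^\gamma$, where $\kappa_\gamma=\pi/[2\Gamma(1+\gamma)\sin(\pi\gamma/2)]$. If $\mathcal E_\pm\simeq\mathcal E_0k^{-\gamma}$, Eq.~\eqref{Meq} gives
\begin{equation}
\MSD\simeq\frac{\kappa_\gamma\mathcal E_0}{2\pi}\,(c_+^{\gamma-2}+c_-^{\gamma-2})\,t^\gamma .
\end{equation}
If $S_{\eta_1}\simeq A_\eta k^{-\gamma}$ and $k^2S_{\phi_1}\simeq A_\phi k^{-\gamma}$, Eq.~\eqref{M1} gives
\begin{equation}
\MSD\simeq\frac{\kappa_\gamma}{8\pi}\,(A_\eta I_\eta+A_\phi I_\phi)\,t^\gamma ,
\label{power}
\end{equation}
with
\begin{align*}
I_\eta&=(c_++c_-)^\gamma+(c_+-c_-)^\gamma-2^{\gamma-1}(c_+^\gamma+c_-^\gamma),\\
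I_\phi&=2^{\gamma-1}(c_+^{\gamma-2}+c_-^{\gamma-2})-\frac{(c_++c_-)^\gamma-(c_+-c_-)^\gamma}{c_+c_-}.
\end{align*}
Thus $\gamma=1$ gives normal diffusion, and $1<\gamma<2$ gives superdiffusion. For example, a Kolmogorov phase screen on the first polarization, $S_{\phi_1}\propto k^{-11/3}$, gives $\MSD\propto t^{5/3}$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
Noise spectrum & Polarization & MSD as $t\to\infty$\\ \hline
$S_\eta=4S_\phi\propto k^4$ \cite{Roldao} & first & bounded\\
Bogoliubov vacuum & both & bounded\\
Shot noise & first & $\ln t/(8\pi N)$\\
Shot noise & both & $3\ln t/(4\pi N)$\\
Thermal & both & $T\ln t/[\pi(1-\sigma^2)N]$\\
Kolmogorov phase & first & Eq.~\eqref{power}, $\gamma=5/3$
\end{tabular}
\end{ruledtabular}
\caption{Long-time laws. $N$ is the number of photons per area $\xi^2$ in each polarization, and $T$ is the temperature in units of $\mu$. Shot noise has $S_\eta=4S_\phi=1/N$. Thermal noise has $\mathcal E_\pm=(\omega_\pm/2N)\coth(\omega_\pm/2T)$, and the vacuum is its $T\to0$ limit. All spectra are cut off at $\Lambda$.}
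\label{tab}
\end{table}

Table \ref{tab} lists the cases of direct physical interest. The thermal logarithm is what the fluctuation-dissipation relation would suggest from the logarithmic mass of Refs.~\cite{Popov,AF}. Shot noise in both polarizations describes a coherent beam entering the medium, which is an interaction quench \cite{LC}. In that case the mean value $3/2$ of $(1-\cos\omega_\pm t)^2$ in Eq.~\eqref{M} gives $\MSD\simeq3\ln t/(4\pi n)$ in physical units, where $n=N/\xi^2$. This coefficient depends on neither the Kerr constant nor $\sigma$. White and thermal noise were expected in Ref.~\cite{Roldao} to restore ordinary Brownian motion. At this order they give only a logarithm.

{\it Comparison with the simulations.---} The spectral density prescribed in Ref.~\cite{Roldao} vanishes as $k^4$. Whether it is read as a power spectrum, an amplitude or an occupation number, it has $\gamma<0$, so the MSD is bounded. We take the first reading below.

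The motion nevertheless starts superdiffusively. If $w_2(0)=0$, Eq.~\eqref{BdG} gives $\partial_tw_2=-i\sigma U_2\,\delta n_1$ at $t=0$, where $\delta n_1=2f_1\mathrm{Re}\,w_1$. Applying it again at the origin gives $\dot{\bm X}(0)=0$ and $\ddot{\bm X}(0)=-\sigma\nabla\delta n_1(0)$. Hence
\begin{equation}
\MSD\simeq\tfrac14\sigma^2\langle|\nabla\delta n_1(0)|^2\rangle\,t^4\qquad(t\to0).
\end{equation}

The growth of Eq.~\eqref{M1} stops after a time of order $1/\Lambda$, and $\cM$ then oscillates about a plateau. For $\Lambda\ll1$ the plateau is $3\langle\eta_1^2\rangle/(8\Lambda^2)$. The error in Eq.~\eqref{R2a} is then smaller by a factor $O(\Lambda^{2a})$ (Appendix C). At fixed noise variance, the plateau increases with the shortest wavelength $\lambda_{\min}=2\pi/\Lambda$. For $\lambda_{\min}=8\xi$ and $\sigma=2/3$, the slowest oscillation at the cutoff has period $2\pi/(\omega_+-\omega_-)\approx12\tau$.

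Reference \cite{Roldao} indeed reports a departure from the $t^2$ prediction after $10\tau$, an oscillation of period near $10\tau$, and an MSD that increases with $\lambda_{\min}$. This comparison is only qualitative, since their $\Lambda$ is not small and their noise amplitude is not stated.

Those simulations solve the nonlinear equations, and the laws above carry over to them when the noise is weak. Fix the constant phases by $\phi_j(0)=0$. Let $\vartheta$ be a smooth, compactly supported function equal to 1 near the origin.

{\it Result 3.} Solve Eq.~\eqref{GP} with initial value $U+\epsilon\,\vartheta(\epsilon^{1/6}\bm x)\,w(0)$, where $w(0)$ is the imprinted or added noise described above. On an event whose probability tends to 1 as $\epsilon\to0$, the field $\Psi_2$ has a single zero $\bm X_\epsilon(t)$ near the origin for all $t\le\epsilon^{-1/50}$. On this event $\bm X_\epsilon(t)/\epsilon-\bm X(t)\to0$ in mean square, uniformly over those times.

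We have not tried to optimize the exponent $1/50$.

{\it Conclusions and future work.---} For weak noise, the diffusion of a vortex in a two-component fluid of light is decided by the infrared energy spectrum. The vortex stays localized under the noise of Ref.~\cite{Roldao} and under vacuum noise. It wanders logarithmically under shot noise and thermal noise, and it superdiffuses when the energy per mode diverges as $k^{-\gamma}$ with $1<\gamma<2$. Superdiffusion is therefore not a signature of quantum noise, since a classical phase screen produces it. The coefficient of the shot-noise logarithm would be a more specific test.

We have not treated the limit $t\to\infty$ at fixed noise amplitude in the nonlinear equations. There, phonon scattering is expected to add a diffusive term of order $\epsilon^4t$ \cite{TS,CS}. Controlling that crossover, and including walls and absorption, remain open problems.

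{\it Appendix A: Energy estimates.---} Throughout, $\lesssim$ allows constants that depend on $\sigma$, $\Lambda$ and the exponents, but not on $t$ or $K$. Put $\cA=-i\cL$ and
\begin{gather*}
(v,w)=\mathrm{Re}\!\int\!\bar v\cdot w,\qquad\Omega(v,w)=\mathrm{Im}\!\int\!\bar v\cdot w,\\
Q(w)=(w,\cL w).
\end{gather*}
The linear flow acts on every Sobolev space $H^s$ and conserves $Q$ and $\Omega$. Translations give $\cL\partial_iU=0$. For any field $v$ we write $v_j=e^{id_j\theta}(\alpha_j+i\beta_j)$. With $\varrho=(1+r^2)^{1/2}$, we define
\begin{equation*}
h(v)^2=|\nabla v|^2+\frac{|v|^2}{\varrho^2}+|\alpha|^2,\qquad\|v\|_{(b)}=\|\varrho^{-b}h(v)\|_{L^2}.
\end{equation*}

The flow preserves each angular harmonic $m$ of $(\alpha,\beta)$. Only $m=1$ contributes to $\bm X$ and $\bm D$. Projecting $\zeta$ onto this harmonic keeps its Fourier support and does not increase $\|\zeta\|_E$. In Appendices A and B all fields therefore have $m=1$. For these fields, $\|\phi/r\|_{L^2}\le\|\nabla\phi\|_{L^2}$.

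{\it Lemma 1.} For every $v$ with $\|v\|_{(0)}<\infty$,
\begin{equation}
\inf_{\bm Y}\|v+\bm Y\!\cdot\!\nabla U\|_{(0)}^2\lesssim Q(v).
\label{coer}
\end{equation}

{\it Proof.} We adapt the single-component argument of Refs.~\cite{Mironescu,dPFK}. By reflection symmetry, each harmonic $m\ge1$ splits into two equivalent parts. One has $(\alpha_1,\alpha_2)=(-y_1,y_2)\cos m\theta$ and $(\beta_2,\beta_1)=-(y_3,y_4)\sin m\theta$. On it $Q=\pi q_m$, with
\begin{align}
q_m=\int r\,dr\,\Big[&\tfrac12|y'|^2+\Big(\frac{m^2}{2r^2}+V_1\Big)(y_1^2+y_4^2)\nonumber\\
&+\Big(\frac{m^2+1}{2r^2}+V_2\Big)(y_2^2+y_3^2)-\frac{2my_2y_3}{r^2}\nonumber\\
&+2(n_1y_1^2+n_2y_2^2-2\sigma f_1f_2y_1y_2)\Big].
\label{qm}
\end{align}
For $m=1$, the zero mode $\partial_xU$ has components $(p_1,p_2,p_3)=(-f_1',f_2',f_2/r)$, all nonnegative. The source $p_3/r^2+2\sigma f_1f_2p_1$ in the equation for $p_2$ is positive, so $p_2$ cannot vanish at any $r>0$. The source $2\sigma f_1f_2p_2$ then gives $p_1>0$. Writing $y_i=p_ig_i$ and integrating by parts,
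\begin{align*}
q_1=\int r\,dr\,\Big[&\tfrac12\sum_{i\le3}p_i^2g_i'^2+\frac{p_2p_3}{r^2}(g_2-g_3)^2+\frac{y_4^2}{2r^2}\\
&+2\sigma f_1f_2p_1p_2(g_1-g_2)^2+\frac{n_1}2\Big(\frac{y_4}{f_1}\Big)'^{\,2}\Big]
\end{align*}
for $y$ compactly supported in $(0,\infty)$. Such fields are dense. So $Q\ge0$, and by Fatou's lemma $Q$ vanishes only on translations.

By Eq.~\eqref{V}, the nonderivative terms of $q_1$ at large $r$ exceed $(1-o(1))|y|^2/(2r^2)+c(y_1^2+y_2^2)$ for some $c>0$. This has two consequences:
\begin{gather}
Q(v)\ge\frac{1-o(1)}2\int\frac{|v|^2}{r^2}\quad\text{if $v=0$ for $r<R$},\label{hardy}\\
\|v\|_{(0)}^2\lesssim Q(v)+\int_{r<R_1}|v|^2 ,\label{gard}
\end{gather}
where $o(1)\to0$ as $R\to\infty$, and $R_1$ is fixed.

If Eq.~\eqref{coer} failed, there would be unit vectors $v_n$, orthogonal to the translations in the norm $\|\cdot\|_{(0)}$, with $Q(v_n)\to0$. Any weak limit has $Q=0$ and so vanishes. Rellich's theorem and Eq.~\eqref{gard} then give a contradiction. $\square$

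Fix $\tfrac12\le a<1$, and let $\chi=\min[1,(r/R)^{-a}]$ with $R$ large. For a smooth solution $w\in L^2$, define $\tw=w+\bm Y(t)\!\cdot\!\nabla U$ by the conditions $\Omega(\chi^2\partial_iU,\tw)=0$. They determine $\bm Y$, because $\Omega(\chi^2\partial_xU,\partial_yU)=\int\chi^2f_2f_2'/r>0$.

{\it Lemma 2.} For a sufficiently large fixed $R$, and at all times,
\begin{gather}
\|\tw\|_{(0)}\lesssim Q(w)^{1/2},\label{L2a}\\
|\dot{\bm Y}|\lesssim\|\tw\|_{(a)}\lesssim Q(w)^{(1-a)/2}Q(\cA w)^{a/2},\label{L2b}\\
|\bm X-\bm Y|\lesssim\|\tw\|_{(a)}+Q(\cA w)^{1/2}.\label{L2c}
\end{gather}

{\it Proof.} The functionals $\Omega(\chi\partial_iU,\cdot)$ and $\Omega(\chi^2\partial_iU,\cdot)$ have norm $O(\sqrt{\ln R})$ with respect to $\|\cdot\|_{(0)}$. On translations they are nondegenerate, uniformly in $R$. By Lemma 1, a field annihilated by either pair obeys
\begin{equation}
\|v\|_{(0)}^2\le C\ln R\;Q(v),
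\label{coer2}
\end{equation}
with $C$ independent of $R$. This applies to $\tw$, which gives Eq.~\eqref{L2a}. It also applies to $g=\chi\tw$, and to $\partial_t\tw$, for which $Q(\partial_t\tw)=Q(\cA w)$.

Choose radial cutoffs with $J_1^2+J_2^2=1$, $J_2=0$ for $r<\sqrt R$, $J_2=1$ for $r>R$, and $|\nabla J_i|\lesssim1/(r\ln R)$. The localization formula reads
\begin{equation*}
Q(g)=\sum_i\Big[Q(J_ig)-\tfrac12\int|\nabla J_i|^2|g|^2\Big].
\end{equation*}
By Eq.~\eqref{coer2}, the gradient terms are $O(Q(g)/\ln R)$. Using $Q(J_1g)\ge0$ and Eq.~\eqref{hardy}, we obtain $\tfrac12\int_{r>R}|g|^2/r^2\le(1+o(1))Q(g)$.

Next, $\cL\tw=i\partial_t\tw-i\dot{\bm Y}\!\cdot\!\nabla U$, and the last term is orthogonal to $\chi^2\tw$ by construction. Therefore
\begin{align*}
Q(g)&=(\chi^2\tw,\cL\tw)+\tfrac12\int|\nabla\chi|^2|\tw|^2\\
&=-\Omega(\chi^2\tw,\partial_t\tw)+\frac{a^2}2\int_{r>R}\frac{|g|^2}{r^2}.
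\end{align*}
Since $a<1$, the last term can be absorbed on the left for large $R$, which we now fix. The form $\Omega$ pairs $\alpha$ with $\beta$, so H\"older's inequality gives
\begin{align*}
\|\tw\|_{(a)}^2\lesssim Q(g)&\lesssim\|\varrho^{1-2a}h(\tw)\|_{L^2}\,\|\partial_t\tw\|_{(0)}\\
&\le\|\tw\|_{(a)}^{2-1/a}\,\|\tw\|_{(0)}^{1/a-1}\,\|\partial_t\tw\|_{(0)} .
\end{align*}
This proves the second inequality in Eq.~\eqref{L2b}.

Differentiating the conditions on $\tw$ gives $|\dot{\bm Y}|\lesssim\sum_i|(\chi^2\partial_iU,\cL\tw)|$. As $\cL\partial_iU=0$, only terms containing $\nabla\chi^2$ survive. They are bounded by $\int\varrho^{-2a-2}h(\tw)\lesssim\|\tw\|_{(a)}$.

Finally, $|\bm X-\bm Y|=|\tw_2(0)|/f_2'(0)$. Interior elliptic regularity bounds this by the $L^2$ norms of $\tw$ and $\cL\tw$ on a fixed disc, which gives Eq.~\eqref{L2c}. $\square$

{\it Appendix B: Proof of Result 1.---} Let $\cA_0$ generate the free flow \eqref{free}. The vortex acts on a free wave through
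\begin{equation*}
\cW\zeta\equiv\cA(U\zeta)-U\cA_0\zeta=i\nabla U\!\cdot\!\nabla\zeta-iU\,G[(n-1)\eta].
\end{equation*}
For each polarization, the components of $\cW\zeta$ are
\begin{equation}
\begin{split}
\alpha&=-f'\partial_r\phi-\frac{d\,f}{2r^2}\,\partial_\theta\eta,\\
\beta&=\tfrac12f'\partial_r\eta-\frac{d\,f}{r^2}\,\partial_\theta\phi-f\,G[(n-1)\eta].
\end{split}
\label{W}
\end{equation}

We test $w$ against a translation of the vortex whose long-range phase is cancelled by a free wave. Fix a unit vector $\bm e$. Let $\zeta^*(s)$ be the free wave that starts from $\eta^*=0$, $\phi_1^*=0$, and $\phi_2^*$ equal to $\bm e\cdot\nabla\theta$ filtered by a smooth, radial, compactly supported Fourier multiplier equal to 1 for $k\le\Lambda$. Put
\begin{equation}
u(s)=\bm e\cdot\nabla U-U\zeta^*(s),\qquad(\partial_s-\cA)u=\cW\zeta^* .
\label{u}
\end{equation}
By Newton's shell theorem, the initial $\phi_2^*$ differs from $\bm e\cdot\nabla\theta$ at infinity by a rapidly decreasing function. Hence $u(0)$ is smooth, with $\alpha=O(r^{-3})$ and $\beta$ rapidly decreasing. Also, $\zeta^*(s)-\zeta^*(0)$ is a Schwartz function, because $\omega_\pm^2$ are polynomials in $k^2$ that vanish at $k=0$. All the pairings below therefore converge.

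{\it Lemma 3.} For $0<b<1$,
\begin{equation*}
|\Omega(\cW\zeta^*(s),v)|\lesssim(1+|s|)^{b-2}\ln(2+|s|)\,\|v\|_{(b)} .
\end{equation*}

{\it Proof.} Split $\zeta^*$ smoothly into dyadic pieces $(\eta_q,\phi_q)$ with $k\sim q\lesssim1$. The Fourier transforms of $\eta_q$ and $q\phi_q$ are sums of phases $e^{\pm is\omega_\pm}$ times uniformly smooth functions of $\bm k/q$. Put $\ell=\max(1/q,\,c_-|s|/4)$, and split the integral smoothly at $\ell\le r\le2\ell$.

The group velocities are at least $c_-$. For $r\le2\ell$, the trivial bound (if $\ell=1/q$) or nonstationary phase (otherwise) gives
\begin{equation*}
|\nabla\phi_q|+|\eta_q|\lesssim\ell^{-2},\qquad|\nabla\eta_q|\lesssim\ell^{-3}.
\end{equation*}
By Eq.~\eqref{W}, the inner region contributes at most a constant times $\ell^{-2}\int_{r<2\ell}h(v)/\varrho\lesssim\ell^{b-2}\|v\|_{(b)}$.

For $r\ge\ell$, we use that $\phi_q$, $\partial_\theta\phi_q$, $\nabla\phi_q$, $\eta_q$ and $\nabla\eta_q$ are $O(1)$ in $L^2$. Every term except the one containing $\partial_\theta\eta_q$ is then bounded by $\int_{r>\ell}r^{-2}|F|\,h(v)$, with $\|F\|_{L^2}\lesssim1$. For the remaining term, write $\partial_\theta\eta_q=\nabla\cdot\bm F$, with $\|\bm F\|_{L^2}\lesssim\|\eta_q\|_{L^2}/q\lesssim1$. One integration by parts gives the same bound. So the outer region also contributes $O(\ell^{b-2}\|v\|_{(b)})$. Summing over $q$ proves the lemma. $\square$

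By density we may take $\zeta$ in the Schwartz class, and we normalize $\|\zeta\|_E=1$. It suffices to treat $a=1-\delta$ with $\delta$ small.

{\it Step 1: the solution is small near the core.} Bernstein's inequality bounds $\|\nabla\zeta\|_{L^\infty}$, $\|\eta\|_{L^\infty}$, $\|\nabla^2\zeta\|_{L^2}$ and $\|\nabla\eta\|_{L^2}$ by $CK$. Since $\varrho^{-2}\in L^2$, we get $\|\cW\zeta\|_{(0)}\lesssim K$. Also $\|U\zeta\|_{(0)}\lesssim1$ and $\|U\cA_0\zeta\|_{(0)}\lesssim K$. Thus the conserved quantities satisfy $Q(w)\lesssim1$ and $Q(\cA w)\lesssim K^2$. Lemma 2 and $\bm X(0)=0$ give, for all $t$,
\begin{equation}
\|\tw\|_{(a)}+|\dot{\bm Y}|+|\bm X-\bm Y|+|\bm Y(0)|\lesssim K^a .
\label{small}
\end{equation}

{\it Step 2: an exact identity.} For a constant vector $\bm Y$,
\begin{equation*}
\Omega(\bm e\cdot\nabla U,\bm Y\!\cdot\!\nabla U)=\bm e\times\bm Y\!\int\!\frac{f_2f_2'}{r}\,d^2x=\pi\,\bm e\times\bm Y .
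\end{equation*}
Moreover, $\Omega(U\zeta^*(s),\partial_iU)=\tfrac12\int(\eta_2^*n_2\partial_i\theta-\sum_j\phi_j^*\partial_in_j)$. In Fourier space this has an integrable amplitude, so it tends to zero as $s\to-\infty$ by the Riemann-Lebesgue lemma.

Fix $t$. Using Eq.~\eqref{u}, integrate the $s$ derivative of $\Omega(u(s-t),w(s)+\bm Y(t)\!\cdot\!\nabla U)$ over $0<s<t$. Likewise, integrate that of $\Omega(u(s),\bm Y(t)\!\cdot\!\nabla U)$ over $s<-t$. With the convention $\bm Y=0$ at negative times, the sum is
\begin{align}
&\Omega(u(0),\tw(t))-\Omega(u(-t),w(0))-\pi\,\bm e\times\bm Y(t)\nonumber\\
&=\int_0^t\Omega(\cW\zeta^*(-s),\tw(t-s))\,ds\nonumber\\
&\quad+\int_0^\infty\!\Omega\big(\cW\zeta^*(-s),[\bm Y(t)-\bm Y(t-s)]\!\cdot\!\nabla U\big)\,ds .
\label{id}
\end{align}
The first term on each side is $O(K^a)$, by Eq.~\eqref{small}, the decay of $u(0)$, and Lemma 3 with $b=a$.

{\it Step 3: the initial-value term.} Put $\zeta'=\zeta^*(-t)-\zeta^*(0)$. Then
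\begin{equation*}
-\Omega(u(-t),w(0))=\Omega(\zeta',\zeta)+\Omega(\zeta',(n-1)\zeta)-\Omega(u(0),U\zeta).
\end{equation*}
Use $|\eta|+|\phi|/r\lesssim K$ for $r<1/K$, and the $L^2$ bounds on $\eta$ and $\phi/r$ outside. This gives
\begin{equation*}
\|\eta/\varrho\|_{L^2}+\|\phi/\varrho^2\|_{L^2}+\|\phi/\varrho^3\|_{L^1}\lesssim K^a .
\end{equation*}
Since $\|\zeta'\|_E\lesssim1$, the last two terms above are $O(K^a)$.

The free flow conserves $\Omega$, and $\Delta\eta_2=-\nabla^2\!\int_0^t\phi_2\,ds$. Using $\nabla\theta=\hat{\bm z}\times\nabla\ln r$, with $\nabla^2\ln r$ equal to $2\pi$ times a delta function, we find
\begin{equation*}
\Omega(\zeta',\zeta)=-\tfrac12\int(\bm e\cdot\nabla\theta)\,\Delta\eta_2=\pi\,\bm e\times\bm D(t).
\end{equation*}

{\it Step 4: closing the estimate.} Apply Lemma 3 with $b=\delta$ and $v=\partial_iU$ to the last term of Eq.~\eqref{id}. As $\bm e$ is arbitrary,
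\begin{equation}
|\bm Y(t)-\bm D(t)|\lesssim K^a+\int_0^\infty\frac{|\bm Y(t)-\bm Y(t-s)|}{(1+s)^{2-2\delta}}\,ds .
\label{boot}
\end{equation}
Let $P$ be the supremum of $|\bm Y-\bm D|$ over a finite interval $[0,t_1]$. Since $1/k$ has bounded $L^2$ norm on a dyadic shell, $|\bm D|\lesssim\|\Delta\eta_2\|_{L^2}\lesssim1$. The numerator in Eq.~\eqref{boot} is therefore $O(P+1)$. By Eq.~\eqref{small} it is also $O(K^a(1+s))$. Splitting the integral at $s_1=s_0/K$ gives
\begin{equation*}
P\lesssim K^as_1^{2\delta}+s_1^{2\delta-1}(P+1).
\end{equation*}
For a large fixed $s_0$, the term containing $P$ on the right can be absorbed. Hence $P\lesssim K^{1-3\delta}$, independently of $t_1$. With Eq.~\eqref{small}, and since $\delta$ is arbitrarily small, this proves Result 1. $\square$

The same argument treats initial data $w(0)=z$ with $\|z\|_{H^3}+\|z\|_{L^{4/3}}\le1$. Lemma 2 gives Eq.~\eqref{small} with $K=1$. Step 3 is replaced by $|\Omega(u(-t),z)|\le\|u(-t)\|_{L^4}\lesssim1$, which holds because $\nabla U\in L^4$ and the Fourier transform of $\zeta^*$ is bounded in $L^{4/3}$. Step 4, with $\bm D$ replaced by $0$, gives $\sup_t|\bm X|\lesssim1$. By linearity, this proves the last statement of Result 2.

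{\it Appendix C: Proofs of Results 2 and 3.---} We first show that, for fields containing all harmonics and for every real $\nu$,
\begin{equation}
\|e^{t\cA}\|_{H^\nu\to H^\nu}\lesssim(1+|t|)^2 .
\label{growth}
\end{equation}
Let $\|w(0)\|_{H^1}=1$. We bound $\|\mathrm{Re}\,\bar Uw\|_{L^2}$ in each harmonic.

For $m=0$, the substitution $w=U\zeta$ gives $Q\ge2(1-\sigma)\|\mathrm{Re}\,\bar Uw\|_{L^2}^2$. For $m\ge2$, Eq.~\eqref{qm} gives $q_m\ge q_1+\int|y|^2dr/(2r)$. Together with $q_1\ge0$ and Eq.~\eqref{gard}, this yields $Q\gtrsim\|\alpha\|_{L^2}^2$. For $m=1$, Lemma 2 gives $\|\tw\|_{(0)}\lesssim1$ and $|\bm Y|\lesssim1+|t|$, while $\nabla n_j\in L^2$.

So $\|\mathrm{Re}\,\bar Uw\|_{L^2}\lesssim1+|t|$. By Eq.~\eqref{BdG}, this quantity controls $d\|w\|_{L^2}/dt$. Since $\|\nabla w\|_{L^2}^2\le2Q+C\|w\|_{L^2}^2$, Eq.~\eqref{growth} follows for $\nu=1$. Applying it to $\cA^jw$ gives all odd positive $\nu$. Duality through $\Omega$ and interpolation give the rest.

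Each component of $\bm X(t)$ equals $\Omega(v(-t),w(0))$, where $v$ solves the linear equation with a delta function as initial value. The commutator of $\cA$ with a monomial $x^\lambda$ is of first order and has lower degree. Duhamel's formula and induction therefore give
\begin{equation}
\|x^\lambda v(t)\|_{H^{-2-|\lambda|}}\lesssim(1+|t|)^{2+3|\lambda|}.
\label{kernel}
\end{equation}
Thus $\bm X(t)$ has a rapidly decreasing kernel and is well defined for homogeneous noise. The kernel annihilates constant phases, which are static solutions that do not move the zero.

{\it Proof of Result 2.} Split the noise into the shells $K/2<k\le K$, with $K=2^{-j}\Lambda$. By homogeneity the shells are uncorrelated. Suppose that two linear functionals have norms $C_K$ and $C_K'$ on one shell, with respect to $\|\cdot\|_E$. By Plancherel's theorem, that shell contributes at most a constant times $C_KC_K'\sup\cS$ to their covariance, the supremum being taken over the shell.

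For $\bm X-\bm D$, Result 1 gives $C_K\lesssim K^a$. For $\bm D$ we have $C_K\lesssim\min(1,Kt)$. Choosing $a$ close to 1, with $a>\gamma/2$ and $a\ne\gamma$, we obtain
\begin{gather*}
\langle|\bm X-\bm D|^2\rangle\lesssim\cS_0\sum_KK^{2a-\gamma}\lesssim\cS_0\Lambda^{2a-\gamma},\\
\begin{split}
|\langle\bm D\cdot(\bm X-\bm D)\rangle|&\lesssim\cS_0\sum_KK^{a-\gamma}\min(1,Kt)\\
&\lesssim\cS_0(1+t^{\gamma-a}).
\end{split}
\end{gather*}
These give Eqs.~\eqref{R2a} and \eqref{R2b}. For $\Lambda\le1$, the constant in the first line is independent of $\Lambda$, since Result 1 can be applied with cutoff 1. $\square$

{\it Proof of Result 3.} The field $w(0)$ and its derivatives have mean square $O(\varrho^2)$. Put $\ell=\epsilon^{-1/6}$, and let $B$ be the $H^3$ norm of the initial perturbation. Then $\langle B^2\rangle\lesssim\epsilon^2\ell^4=\epsilon^{4/3}$. By Chebyshev's inequality, the event $B\le\epsilon^{3/5}$ has probability $1-O(\epsilon^{2/15})$.

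The space $H^3$ is an algebra, and the terms omitted from Eq.~\eqref{BdG} are at least quadratic. By Eq.~\eqref{growth}, Duhamel's formula and a continuity argument, as long as $(1+t)^5B\ll1$ the perturbation is $O((1+t)^2B)$ in $H^3$. It differs from its linear evolution by $O((1+t)^7B^2)$. On the above event, and for $t\le\epsilon^{-1/50}$, this difference is $O(\epsilon^{53/50})$.

Since $H^3\subset C^1$ and the zero of $U_2$ is nondegenerate, $\Psi_2$ has a single zero near the origin. It agrees with the linear prediction for the truncated noise up to the same error, which is $o(\epsilon)$.

It remains to remove the truncation. By Eq.~\eqref{kernel}, $\|\varrho^4v(-t)\|_{H^{-6}}\lesssim(1+t)^{14}$. The discarded part of $w(0)$, multiplied by $\varrho^{-4}$, has root mean square $H^6$ norm $O(\ell^{-2})$. It therefore changes $\bm X(t)$ by $O((1+t)^{14}\ell^{-2})=O(\epsilon^{4/75})$ in root mean square. $\square$

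\end{document}
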